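# A sharp threshold for periodic homogenization of degenerate diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusions with periodic coefficients, drift $\varepsilon^{-1}b(x/\varepsilon)+c(x/\varepsilon)$, and a diffusion matrix that may vanish on open sets. For general $b$ and $c$, the central limit theorems of Hairer–Pardoux and Sandrić–Valentić require a bound on the Jacobian of the flow that makes the corrector $C^1$. We show that no such bound is needed if the process is centred at its true velocity. For the classical centring, we introduce two exponents $s_+,s_-\in(0,1]$ and prove homogenization whenever $s_++s_->1$. The earlier hypothesis forces $s_+=1$. The threshold is exact: for every pair with $s_++s_-\le1$ we construct a smooth planar example in which homogenization fails.

## 1. Introduction

### 1.1 The problem and known results

Let $\sigma:\mathbb R^n\to\mathbb R^{n\times m}$ and $b,c:\mathbb R^n\to\mathbb R^n$ be $\mathbb Z^n$-periodic, and put $a=\sigma\sigma^{\mathsf T}$. Other periods reduce to this case by a linear change of variables. For $\varepsilon\ge0$ consider
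$$dY^\varepsilon_t=(b+\varepsilon c)(Y^\varepsilon_t)\,dt+\sigma(Y^\varepsilon_t)\,dB_t. \tag{1.1}$$
Write $L_\varepsilon$ for its generator and $\pi_\varepsilon$ for its invariant probability on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$. The process $X^\varepsilon_t=\varepsilon Y^\varepsilon_{t/\varepsilon^2}$ has generator
$$\mathcal L^\varepsilon=\tfrac12\operatorname{tr}\big(a(x/\varepsilon)D^2\big)+\big(\varepsilon^{-1}b+c\big)(x/\varepsilon)\cdot\nabla .$$
Homogenization is the statement that, in law in $C([0,\infty);\mathbb R^n)$,
$$X^\varepsilon_t-X^\varepsilon_0-\varepsilon^{-1}\pi_0(b)\,t\ \Longrightarrow\ \mathsf b\,t+\mathsf a^{1/2}W_t, \tag{1.2}$$
where $W$ is a standard Brownian motion and $\mathsf a,\mathsf b$ are constant. This is classical for uniformly elliptic $a$ [BLP].

For degenerate $a$, Sandrić and Valentić [SV] use the following assumptions.

- **(A1)** The coefficients are continuous and satisfy an Osgood-type condition giving pathwise uniqueness.
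- **(A2)** $a,b,c$ are Hölder continuous, and $a$ is positive definite on the closure of a nonempty connected open set $\mathscr O$.
- **(A3)** For all small $\varepsilon\ge0$, $Y^\varepsilon$ reaches $\mathscr O+\mathbb Z^n$ with positive probability from every point.
- **(A4)** The coefficients are smooth and $\inf_{t>0}\sup_x\mathbb E_x[\|J_t\|_{\rm HS};\ \tau_{\rm par}\ge t]<1$.

Here $J_t$ is the Jacobian of the flow of $Y^0$, and $\tau_{\rm par}$ is the entrance time into the set where the parabolic Hörmander condition holds. We always form brackets with the Stratonovich drift, as Hörmander's theorem requires.

They prove (1.2) under (A1)–(A3) if $c\equiv0$ or $b$ is constant, and under (A1)–(A4) in general [SV, Theorems 3.1 and 3.5, Remark 3.6]. Condition (A4) is due to Hairer and Pardoux [HP], who first treated this problem. Related work covers semilinear equations [SRP, PS], weakly coupled systems [Sa], and rates for nondegenerate noise [XZ]. To my knowledge, (A4) has not been weakened for general $b$ and $c$, and it was not known whether it can be dropped.

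### 1.2 Results

We work in one of two settings.

- **(E)** The coefficients are continuous, and uniqueness in law holds for (1.1) for small $\varepsilon\ge0$ and every starting point. Let $U$ be the set where $a$ is positive definite.
- **(H)** The coefficients are smooth. Let $U$ be the set where the Lie algebra generated by the columns $\sigma_1,\dots,\sigma_m$ and by $\sigma_0=b-\frac12\sum_jD\sigma_j\,\sigma_j$ spans $\mathbb R^n$.

In both cases $U\subset\mathbb T^n$ is open. **Throughout we assume** the following condition, which concerns only $\varepsilon=0$.

- **(Acc)** There is $x_*\in U$ such that $Y^0$, viewed on $\mathbb T^n$ and started anywhere, reaches every neighbourhood of $x_*$ with positive probability.

Assumptions (A1)–(A3) imply (E) and (Acc), by the support theorem for elliptic diffusions inside $\mathscr O$. Define the velocity
$$v(\varepsilon)=\pi_\varepsilon(b+\varepsilon c).$$

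**Theorem 1.** Assume (E) or (H). Then $\pi_\varepsilon$ is unique for small $\varepsilon$. For arbitrary starting points,
$$X^\varepsilon_t-X^\varepsilon_0-\varepsilon^{-1}v(\varepsilon)\,t\ \Longrightarrow\ \mathsf a^{1/2}W_t,\qquad \mathsf a=\lim_{t\to\infty}t^{-1}\operatorname{Cov}(Y^0_t).$$
The left side of (1.2) converges in law if and only if $v$ has a finite right derivative at $0$. In that case (1.2) holds with $\mathsf b=v'(0)$.

Now assume (H). Let $\tau=\inf\{t\ge0:Y^0_t\in U\}$, and let $|\cdot|$ denote the operator norm. Define
$$s_\pm=\sup\Big\{s\in[0,1]:\ \inf_{t>0}\ \sup_x\ \mathbb E_x\big[\,|J_t^{\pm1}|^s;\ \tau\ge t\,\big]<1\Big\}. \tag{1.3}$$
These exponents compare the rate of escape from $U^c$ with the rates of expansion and contraction there. Since $\tau\le\tau_{\rm par}$, condition (A4) implies $s_+=1$.

Below, $C^s$ is the Hölder space, $W^{r,1}$ is the fractional Sobolev space, and $S_N$ is mollification at scale $2^{-N}$. The corrector $u=\Gamma_\varepsilon f$ solves $-L_\varepsilon u=f-\pi_\varepsilon(f)$ with $\pi_\varepsilon(u)=0$.

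**Theorem 2.** Assume (H).

**(a)** Both $s_+$ and $s_-$ are positive. For $0<s<s_+$, the operator $\Gamma_\varepsilon$ is bounded on $C^s$, uniformly in small $\varepsilon$. The measure $\pi_0$ has a density $\rho$, and
$$r_*:=\sup\{r\in(0,1):\rho\in W^{r,1}\}\ \ge\ s_- .$$

**(b)** Suppose that $s_++s_->1$, or more generally that $s_++r_*>1$. Then for every Lipschitz $f$ on $\mathbb T^n$,
$$\lim_{\varepsilon\downarrow0}\frac{\pi_\varepsilon(f)-\pi_0(f)}{\varepsilon}=\lim_{N\to\infty}\pi_0\big(c\cdot\nabla S_N\Gamma_0f\big),$$
and both limits exist. Consequently (1.2) holds, with
$$\mathsf b=\lim_{N\to\infty}\pi_0\big((\mathrm{Id}+DS_N\Gamma_0b)\,c\big).$$

**(c)** In all cases, $|\pi_\varepsilon(f)-\pi_0(f)|=O(\varepsilon^\theta)$ for Lipschitz $f$ and $0<\theta<\min(1,s_++r_*)$.

Since $s_->0$, part (b) contains [SV, Theorem 3.5]. Here are two further cases that it covers.

1. *If $\pi_0$ has a density of bounded variation, no condition on the Jacobian is needed*, because $r_*=1$ and $s_+>0$. This includes every smooth operator $L_0=\frac12\nabla\cdot a\nabla+\bar b\cdot\nabla$ with $\operatorname{div}\bar b=0$ that satisfies (Acc).
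2. Suppose that $\mathbb P_x(\tau\ge t)\le Ce^{-\gamma t}$, and that $|J_t^{\pm1}|\le Ce^{\Lambda_\pm t}$ on $\{\tau\ge t\}$, with $\Lambda_\pm>0$. Then $s_\pm\ge\min(1,\gamma/\Lambda_\pm)$, so $\gamma>\Lambda_+\Lambda_-/(\Lambda_++\Lambda_-)$ suffices. A first-moment bound of type (A4) follows from these estimates only if $\gamma>\Lambda_+$.

**Theorem 3.** Let $\alpha_+,\alpha_-\in(0,1)$ and $\alpha=\alpha_++\alpha_-$. There are smooth coefficients on $\mathbb T^2$ satisfying (A1)–(A3), with $c\equiv(0,1)$, $\pi_0(b)=0$ and $s_\pm=\alpha_\pm$, such that $\Gamma_0b\notin C^s$ for every $s>\alpha_+$. Moreover, for some $\kappa>0$ and all small $\varepsilon>0$:

- if $\alpha>1$, then (1.2) holds, although (A4) fails;
- if $\alpha=1$, then the second component of $v$ satisfies $v_2(\varepsilon)\ge\kappa\,\varepsilon\log(1/\varepsilon)$;
- if $\alpha<1$, then $v_2(\varepsilon)\ge\kappa\,\varepsilon^\alpha$, and $v_2(\varepsilon)=\varepsilon^{\alpha+o(1)}$.

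In the last two cases $|X^\varepsilon_t-X^\varepsilon_0|\to\infty$ in probability for every $t>0$.

Thus (A1)–(A3) do not imply (1.2), even for smooth coefficients. **A pair $(s_+,s_-)$ guarantees homogenization if and only if $s_++s_->1$.** For an individual system, the necessary and sufficient condition is the one in Theorem 1.

Adding independent Brownian coordinates gives examples in every dimension $n\ge2$. There are no smooth counterexamples for $n=1$: a point outside $U$ would be absorbing, so (Acc) forces $U=\mathbb T$ and $s_\pm=1$.

The parabolic homogenization theorem of [SV] extends accordingly.

**Corollary 4.** Assume (E) or (H). Let $d,e\in C(\mathbb T^n)$, and suppose that $\pi_0(b)=0$ and $\pi_0(d)=0$. Suppose that $v(\varepsilon)$ and $\pi_\varepsilon(d)$ have finite right derivatives $\mathsf b$ and $\mathsf d$ at $0$. (This holds if $c\equiv0$, and it holds in the setting of Theorem 2(b) if $d$ is Lipschitz.) Put
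$$\Sigma=\begin{pmatrix}\mathsf a&\mathsf k\\ \mathsf k^{\mathsf T}&\mathsf m\end{pmatrix}=\lim_{t\to\infty}\frac1t\operatorname{Cov}\Big(Y^0_t,\int_0^td(Y^0_{t'})\,dt'\Big).$$
Let $f,g\in C(\mathbb R^n)$ have polynomial growth. Then the Feynman–Kac solutions of
$$\partial_tu^\varepsilon=\mathcal L^\varepsilon u^\varepsilon+(\varepsilon^{-1}d+e)(x/\varepsilon)\,u^\varepsilon+f,\qquad u^\varepsilon(\cdot,0)=g,$$
converge pointwise to the Feynman–Kac solution of
$$\partial_tu=\tfrac12\operatorname{tr}(\mathsf aD^2u)+(\mathsf b+\mathsf k)\cdot\nabla u+\big(\pi_0(e)+\mathsf d+\tfrac12\mathsf m\big)u+f,\qquad u(\cdot,0)=g .$$

**Sources of the methods.** Theorem 1 uses the classical Doeblin and martingale arguments (see [Bh]); the main contributions are Theorems 2 and 3. Section 3 proves fractional Lasota–Yorke inequalities, whose $C^1$ analogue is the key estimate of [HP]. The pairing in Section 4 rests on the principle behind Young's integral [Yo]. The power laws in Section 5 are of the kind found by Kesten [Ke] and Derrida–Hilhorst [DH] for random recursions. For iterated function systems, Fu [Fu1, Fu2] has studied failure of linear response and response for Hölder observables.

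### 1.3 Standard facts

Statements involving $\varepsilon$ are for all sufficiently small $\varepsilon\ge0$, with constants independent of $\varepsilon$.

Under (E) or (H), $Y^\varepsilon$ is strong Markov, and its law is weakly continuous jointly in $\varepsilon$ and the starting point [StV, Chapters 6 and 11]. It defines a Feller semigroup $P^\varepsilon_t$ on $C(\mathbb T^n)$, whose generator we also call $L_\varepsilon$. Put $R_\varepsilon=(1-L_\varepsilon)^{-1}$. By compactness, $\varepsilon\mapsto R_\varepsilon f$ is continuous in the supremum norm for each continuous $f$.

Under (H) we use two further facts.

**Flows** [Ku, Chapter 4]. Equation (1.1) generates a flow of smooth diffeomorphisms $\Phi_t$, depending smoothly on $\varepsilon$, with Jacobian $J_t$. The suprema over $x$ and $t\le t_0$ of $|J_t^{\pm1}|$ and of each higher spatial derivative have moments of all orders, uniformly in $\varepsilon\le1$. In particular $P_t^\varepsilon$ preserves $C^\infty$. So $C^\infty$ is a core, and the generator agrees on its domain with the differential operator in the sense of distributions.

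**Uniform subellipticity** ([Hö]; with parameters, [CHT, Theorem B.1]). Let $K\subset U$ be compact and let $q$ be smooth. For small $\varepsilon$, Hörmander's condition for $L_\varepsilon$ holds near $K$ with brackets of bounded length. Hence $L_\varepsilon-q$ and its adjoint are hypoelliptic near $K$. Moreover, there is $\delta>0$ such that
$$\|\zeta u\|_{H^{p+\delta}}\le C\big(\|\zeta'(L_\varepsilon-q)u\|_{H^p}+\|\zeta'u\|_{L^2}\big). \tag{1.4}$$
Here $p\ge0$, $u$ is smooth near $K$, and $\zeta,\zeta'$ are smooth and supported in $K$, with $\zeta'=1$ near $\operatorname{supp}\zeta$. The constant does not depend on $u$ or $\varepsilon$.

## 2. The central limit theorem

**Lemma 2.1.** There are a ball $N$ centred at $x_*$ and an integer $k$ such that $\|R_\varepsilon^kf\|_{C^1(N)}\le C\|f\|_\infty$ for $f\in C(\mathbb T^n)$.

*Proof.* Under (H), let $f$ be smooth and $u_i=R_\varepsilon^if$. Then $(1-L_\varepsilon)u_i=u_{i-1}$, so each $u_i$ is smooth near $x_*$. Applying (1.4) with $k$ nested cutoffs bounds $u_k$ in $H^{k\delta}$ near $x_*$ by $C\|f\|_\infty$. Take $k\delta>1+n/2$, use Sobolev embedding, and extend to continuous $f$ by density.

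Under (E), take a ball $D\ni x_*$ with closure in $U$, and take $p>n$. By [GT, Corollary 9.18] there is $u\in W^{2,p}_{\rm loc}(D)\cap C(\bar D)$ with $(1-L_\varepsilon)u=f$ in $D$ and $u=R_\varepsilon f$ on $\partial D$. The Itô–Krylov formula and the strong Markov property give $u=R_\varepsilon f$ in $D$. The interior $W^{2,p}$ estimate [GT, Theorem 9.11] proves the claim with $k=1$. ∎

**Lemma 2.2.** The invariant probability $\pi_\varepsilon$ is unique. For $f\in C(\mathbb T^n)$ put $\bar f=f-\pi_\varepsilon(f)$. The series $\Gamma_\varepsilon f=\sum_{i\ge1}R_\varepsilon^i\bar f$ converges uniformly, and
$$-L_\varepsilon\Gamma_\varepsilon f=\bar f,\qquad\pi_\varepsilon(\Gamma_\varepsilon f)=0,\qquad\|\Gamma_\varepsilon f\|_\infty\le C\|f\|_\infty .$$
As $\varepsilon\to0$, we have $\pi_\varepsilon(f)\to\pi_0(f)$ and $\Gamma_\varepsilon f\to\Gamma_0f$ uniformly. Finally, for every starting point and $T\ge0$,
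$$\Big\|\int_0^T\bar f(Y^\varepsilon_t)\,dt\Big\|_{L^2(\mathbb P)}\le C\|f\|_\infty\sqrt{1+T}, \tag{2.1}$$
$$\log\mathbb E\exp\int_0^T\bar f(Y^\varepsilon_t)\,dt\le C\|f\|_\infty+C\|f\|_\infty^2(1+T). \tag{2.2}$$

*Proof.* Shrink $N$ so that $R_\varepsilon^kf$ oscillates by at most $1/2$ on $N$ whenever $0\le f\le1$. Choose a continuous $\psi$ with $0\le\psi\le\mathbf 1_N$ and $\psi(x_*)>0$. By (Acc) and path continuity, $R_0\psi>0$ everywhere. Hence $R_\varepsilon\psi\ge\eta>0$ for small $\varepsilon$.

If $0\le f\le1$, then either $R_\varepsilon^kf\ge1/4$ on $N$ or $R_\varepsilon^kf\le3/4$ on $N$. In both cases $R_\varepsilon^{k+1}f$ oscillates by at most $1-\eta/4$ on $\mathbb T^n$. So $R_\varepsilon^{k+1}$ contracts oscillations.

An invariant probability exists by compactness, and each one is $R_\varepsilon$-invariant. Therefore
$$\|R_\varepsilon^if-\pi_\varepsilon(f)\|_\infty\le C\lambda^i\|f\|_\infty$$
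for some $\lambda<1$. This gives uniqueness, convergence of the series, and the bound on $\Gamma_\varepsilon$. It also shows that $\pi_\varepsilon(f)$ and $\Gamma_\varepsilon f$ are uniform limits of continuous functions of $\varepsilon$. The function $u=\Gamma_\varepsilon f$ satisfies $u=R_\varepsilon(\bar f+u)$, which is the Poisson equation.

The process $u(Y^\varepsilon_T)-u(Y^\varepsilon_0)+\int_0^T\bar f(Y^\varepsilon_t)\,dt$ is a martingale. Its increments over intervals of length at most one are bounded by $C\|f\|_\infty$. Orthogonality of increments gives (2.1), and the Azuma–Hoeffding bound gives (2.2). ∎

**Proof of Theorem 1.** We include an extra coordinate for use in Corollary 4. Fix $d\in C(\mathbb T^n)$, write $Y=Y^\varepsilon$, and set
$$Z_t=\Big(Y_t-Y_0,\int_0^td(Y_{t'})\,dt'\Big),\qquad F_\varepsilon=(b+\varepsilon c,\,d),\qquad u_\varepsilon=\Gamma_\varepsilon F_\varepsilon .$$
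Then
$$M_t=Z_t-t\,\pi_\varepsilon(F_\varepsilon)+u_\varepsilon(Y_t)-u_\varepsilon(Y_0)$$
is a continuous martingale. Its unit increments have uniformly bounded fourth moments. By the Burkholder–Davis–Gundy inequality, the unit increments of its matrix bracket $\langle M\rangle$ are uniformly bounded in $L^2$.

Put $q_\varepsilon(x)=\mathbb E_x[M_1M_1^{\mathsf T}]$. By Lemma 2.2, $M_1$ is a continuous function of $\varepsilon$ and the path of $Y$. Weak continuity of the laws and the moment bound show that $q_\varepsilon(x)$ is jointly continuous. Hence
$$\Sigma_\varepsilon:=\pi_\varepsilon(q_\varepsilon)\to\Sigma_0 .$$

Let $\xi_t=\langle M\rangle_{t+1}-\langle M\rangle_t-q_\varepsilon(Y_t)$. This variable is $\mathcal F_{t+1}$-measurable and bounded in $L^2$, and $\mathbb E[\xi_t\mid\mathcal F_t]=0$ by the Markov property. So $\xi_t$ and $\xi_{t'}$ are orthogonal when $|t-t'|\ge1$, and $\int_0^T\xi_t\,dt$ is $O(\sqrt T)$ in $L^2$. Also, $\int_0^T(\langle M\rangle_{t+1}-\langle M\rangle_t)\,dt$ differs from $\langle M\rangle_T$ by $O(1)$ in $L^2$. Applying (2.1) to $q_\varepsilon$ now gives
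$$\|\langle M\rangle_T-T\Sigma_\varepsilon\|_{L^2(\mathbb P)}\le C\sqrt{1+T}. \tag{2.3}$$

Thus the bracket of $\varepsilon M_{t/\varepsilon^2}$ tends to $t\Sigma_0$ in probability. By the martingale central limit theorem [EK, Theorem 7.1.4], $\varepsilon M_{t/\varepsilon^2}$ converges to Brownian motion with covariance $\Sigma_0$. Since $u_\varepsilon$ is uniformly bounded, so does
$$\varepsilon Z_{t/\varepsilon^2}-\varepsilon^{-1}t\,\pi_\varepsilon(F_\varepsilon).$$
Taking $\varepsilon=0$ in (2.3) identifies $\Sigma_0$ as $\lim_T T^{-1}\operatorname{Cov}(Z_T)$ for the unperturbed process. This proves the limit theorem.

The left side of (1.2) is obtained by adding the deterministic term $t\,(v(\varepsilon)-v(0))/\varepsilon$. Deterministic translates of a weakly convergent family converge weakly if and only if the translations converge. ∎

**Proof of Corollary 4.** Start $X^\varepsilon$ at $x$ and put $E^\varepsilon_t=\int_0^t(\varepsilon^{-1}d+e)(X^\varepsilon_{t'}/\varepsilon)\,dt'$. By definition,
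$$u^\varepsilon(x,t)=\mathbb E\big[g(X^\varepsilon_t)\exp E^\varepsilon_t\big]+\int_0^t\mathbb E\big[f(X^\varepsilon_{t'})\exp E^\varepsilon_{t'}\big]\,dt' .$$
The preceding proof and (2.1) give
$$(X^\varepsilon_t,E^\varepsilon_t)\Longrightarrow\big(x+\mathsf bt+G,\ (\mathsf d+\pi_0(e))t+G'\big),$$
where $(G,G')$ is centred Gaussian with covariance $t\Sigma$.

We have $v(\varepsilon),\pi_\varepsilon(d)=O(\varepsilon)$, and $\sigma$ is bounded. So (2.2) bounds each exponential moment of $(X^\varepsilon_t,E^\varepsilon_t)$, uniformly in $\varepsilon$ and locally uniformly in $t$. We may therefore pass to the limit in both terms. The Gaussian identity
$$\mathbb E[g(y+G)\exp G']=\exp(\mathsf mt/2)\,\mathbb E\,g(y+\mathsf kt+G)$$
identifies the limit. ∎

## 3. Fractional regularity: proof of Theorem 2(a)

Assume (H). We kill the diffusion at a smooth rate supported in $U$. The killed semigroup will decay in fractional norms, and the killing term will be controlled by hypoellipticity.

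### 3.1 Function spaces

For $0<r,s<1$, let $[u]_s$ be the Hölder seminorm, let $\|u\|_{C^s}=\|u\|_\infty+[u]_s$, and let
$$\|\varphi\|_{W^{r,1}}=\|\varphi\|_1+\int_{|h|\le1}\frac{\|\varphi(\cdot+h)-\varphi\|_1}{|h|^{n+r}}\,dh .$$
Fix a smooth probability density $k$ supported in the unit ball, and let $S_j$ be convolution with $2^{jn}k(2^j\cdot)$. Put $\Delta_0=S_0$, $\Delta_j=S_j-S_{j-1}$ for $j\ge1$, and
$$|\varphi|_j=\|\varphi\|_1+2^{-j}\|\nabla\varphi\|_1 .$$
Then
$$\|\varphi\|_{W^{r,1}}\le C\|\varphi\|_1^{1-r}\|\varphi\|_{W^{1,1}}^r, \tag{3.1}$$
$$\sum_{j\ge0}2^{jr}|\Delta_j\varphi|_j\le C\|\varphi\|_{W^{r,1}},\qquad\|\Delta_ju\|_\infty+2^{-j}\|\nabla\Delta_ju\|_\infty\le C2^{-js}\|u\|_{C^s}. \tag{3.2}$$
Inequality (3.1) follows from $\|\varphi(\cdot+h)-\varphi\|_1\le\min(2\|\varphi\|_1,|h|\,\|\nabla\varphi\|_1)$. For (3.2), note that when $j\ge1$ the kernels of $\Delta_j$ and $2^{-j}\nabla\Delta_j$ have mean zero, size $O(2^{jn})$, and support in $\{|h|\le2^{1-j}\}$.

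### 3.2 The killing rate

The function $x\mapsto\mathbb P_x(\tau<t)$ is lower semicontinuous. By (Acc), the open sets where it is positive increase to $\mathbb T^n$ as $t\to\infty$. By compactness, $\sup_x\mathbb P_x(\tau\ge t)<1$ for some $t$. Hölder's inequality gives
$$\mathbb E_x\big[|J_t^{\pm1}|^s;\tau\ge t\big]\le\big(\mathbb E_x|J_t^{\pm1}|\big)^s\,\mathbb P_x(\tau\ge t)^{1-s},$$
so $s_\pm>0$. By Jensen's inequality, every $s<s_\pm$ satisfies the corresponding condition in (1.3).

Fix $0<s<s_+$ and $0<r<s_-$. For a smooth $\chi\ge0$ and the flow of (1.1), put
$$w_t(x)=\exp\Big(-\int_0^t\chi(\Phi_{t'}x)\,dt'\Big),\qquad Q^\varepsilon_tu(x)=\mathbb E\big[w_t(x)\,u(\Phi_tx)\big].$$
The semigroup $Q^\varepsilon_t$ has generator $L_\varepsilon-\chi$ and preserves $C^\infty$.

**Lemma 3.1.** One can choose $\chi\in C_c^\infty(U)$ and $\gamma>0$ so that, for small $\varepsilon$,
$$\omega(t):=\sup_x\mathbb E\Big[w_t(x)\big(1+|J_t(x)|^s+|J_t(x)^{-1}|^r\big)\Big]\le Ce^{-\gamma t}.$$

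*Proof.* Take nonnegative $\chi_k\in C_c^\infty(U)$ increasing to $+\infty$ on $U$. At $\varepsilon=0$, the corresponding weights $w_t^{(k)}$ decrease to $\mathbf 1_{\{\tau\ge t\}}$.

Let $\Theta_t$ be one of $1$, $|J_t|^s$, $|J_t^{-1}|^r$. Choose $t$ with $\mathbb E_x[\Theta_t;\tau\ge t]<1$ for all $x$. The open sets $\{x:\mathbb E_x[w^{(k)}_t\Theta_t]<1\}$ increase to $\mathbb T^n$, so they equal $\mathbb T^n$ for large $k$. Fix a $k$ that works for all three choices of $\Theta$, each with its own $t$.

By continuity in $(\varepsilon,x)$, the quantity $\sup_x\mathbb E_x[w_t\Theta_t]$ stays below a constant less than one for small $\varepsilon$. As a function of $t$ it is locally bounded. It is also submultiplicative, by the chain rule and the Markov property. Hence it decays exponentially. ∎

### 3.3 Decay in fractional norms

Let $Q^*_t$ be the adjoint of $Q^0_t$ with respect to Lebesgue measure.

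**Proposition 3.2.** There is $\gamma'>0$ such that
$$\|Q^\varepsilon_tu\|_{C^s}\le Ce^{-\gamma't}\|u\|_{C^s},\qquad\|Q_t^*\varphi\|_{W^{r,1}}\le Ce^{-\gamma't}\|\varphi\|_{W^{r,1}} .$$

*Proof.* We claim that for every $t_0,\eta>0$ there is $C_1$ such that, for $t\le t_0$,
$$\|Q_t^\varepsilon u\|_{C^s}\le(\omega(t)+\eta)\|u\|_{C^s}+C_1\|u\|_\infty, \tag{3.3}$$
$$\|Q_t^*\varphi\|_{W^{r,1}}\le(C_0\,\omega(t)+\eta)\|\varphi\|_{W^{r,1}}+C_1\|\varphi\|_1, \tag{3.4}$$
where $C_0$ does not depend on $t_0$ or $\eta$.

Granting this, choose $t_0$ and $\eta$ so that both leading coefficients are at most $1/2$ at $t=t_0$. By Lemma 3.1, the operator norms of $Q_t^\varepsilon$ on $C(\mathbb T^n)$ and of $Q_t^*$ on $L^1$ decay exponentially. So the fractional norms $x_i$ at times $it_0$ satisfy
$$x_{i+1}\le\tfrac12x_i+Ce^{-\gamma it_0}x_0,$$
and they decay exponentially. Intermediate times are covered by (3.3) and (3.4).

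To prove the claim, fix $t\le t_0$ and drop it from the notation. Let $\Xi\ge1$ denote random variables whose moments are all bounded in terms of $t_0$, as supplied by the flow estimates.

*Proof of (3.3).* If $|x-y|\le\ell$, then
$$|\Phi x-\Phi y|\le(|J(x)|+\ell\,\Xi)|x-y|,\qquad|w(x)-w(y)|\le\Xi|x-y| .$$
Hence
$$|Q^\varepsilon u(x)-Q^\varepsilon u(y)|\le\big(\omega(t)+\ell^s\,\mathbb E\,\Xi^s\big)[u]_s|x-y|^s+\mathbb E\,\Xi\,\|u\|_\infty|x-y| .$$
If $|x-y|>\ell$, the left side is at most $2\ell^{-s}\|u\|_\infty|x-y|^s$. Now take $\ell$ small.

*Proof of (3.4).* We have $Q^*\varphi=\mathbb E[\mathcal T\varphi]$, where
$$\mathcal T\varphi=(w\varphi/\det J)\circ\Phi^{-1}.$$
The chain rule and a change of variables give
$$\|\mathcal T\varphi\|_1=\int w|\varphi|,\qquad\|\mathcal T\varphi\|_{W^{1,1}}\le\int w\big(|J^{-1}|\,|\nabla\varphi|+\Xi|\varphi|\big). \tag{3.5}$$

Fix $N$. Take a smooth nonnegative partition of unity $(\psi_i)$ whose supports have diameter at most $C2^{-N}$ and which satisfies $\sum_i|\nabla\psi_i|\le C2^N$. Let $\bar w_i$ and $\bar J_i$ be the suprema of $w$ and $|J^{-1}|$ on $\operatorname{supp}\psi_i$.

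For $j>N$, put $\varphi_{ij}=\psi_i\Delta_j\varphi$. By (3.5),
$$\|\mathcal T\varphi_{ij}\|_1\le\bar w_i|\varphi_{ij}|_j,\qquad\|\mathcal T\varphi_{ij}\|_{W^{1,1}}\le2^j\,\bar w_i(\bar J_i+2^{-N}\Xi)\,|\varphi_{ij}|_j .$$
We apply (3.1) *before* taking expectations, and obtain
$$\|Q^*\varphi_{ij}\|_{W^{r,1}}\le C\,2^{jr}|\varphi_{ij}|_j\;\mathbb E\big[\bar w_i(\bar J_i+2^{-N}\Xi)^r\big].$$
The suprema $\bar w_i$ and $\bar J_i$ exceed the values at a fixed point of $\operatorname{supp}\psi_i$ by at most $2^{-N}\Xi$. So the last expectation is at most $\omega(t)+C(t_0)2^{-Nr}$.

Since $j>N$, we have $\sum_i|\varphi_{ij}|_j\le C|\Delta_j\varphi|_j$. Summing over $i$ and $j$ and using (3.2) gives
$$\|Q^*(\varphi-S_N\varphi)\|_{W^{r,1}}\le C_0\big(\omega(t)+C(t_0)2^{-Nr}\big)\|\varphi\|_{W^{r,1}},$$
where $C_0$ depends only on $n$, $r$ and the mollifier. Finally, (3.5) gives $\|Q^*S_N\varphi\|_{W^{1,1}}\le C(t_0)2^N\|\varphi\|_1$. Taking $N$ large proves (3.4). ∎

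### 3.4 The corrector and the density

The operator
$$G_\varepsilon=\int_0^\infty Q^\varepsilon_t\,dt=(\chi-L_\varepsilon)^{-1}$$
is uniformly bounded on $C(\mathbb T^n)$ and on $C^s$. For smooth $f$, the function $\chi G_\varepsilon f$ is smooth by hypoellipticity, and (1.4) gives
$$\|\chi G_\varepsilon f\|_{H^{p+\delta}}\le C\big(\|f\|_{H^p}+\|f\|_\infty\big).$$
By iteration and density, some power $(\chi G_\varepsilon)^k$ is uniformly bounded from $C(\mathbb T^n)$ to $C^1$.

Let $f\in C^s$ and $u=\Gamma_\varepsilon f$. The Poisson equation can be written as
$$u=G_\varepsilon(\bar f+\chi u). \tag{3.6}$$
Multiplying by $\chi$ and iterating gives
$$\chi u=\sum_{i=1}^k(\chi G_\varepsilon)^i\bar f+(\chi G_\varepsilon)^k(\chi u).$$
Since $\|u\|_\infty\le C\|f\|_\infty$, we get $\|\chi u\|_{C^s}\le C\|f\|_{C^s}$. Then (3.6) gives $\|u\|_{C^s}\le C\|f\|_{C^s}$.

Since $L_0^*\pi_0=0$, hypoellipticity shows that $\chi\pi_0$ has a smooth density $\nu$. For continuous $f$,
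$$\pi_0(f)=\pi_0\big((\chi-L_0)G_0f\big)=\pi_0(\chi G_0f)=\int\nu\,G_0f\,dx .$$
So $\pi_0$ has density $\rho=\int_0^\infty Q_t^*\nu\,dt$, which lies in $W^{r,1}$ by Proposition 3.2. This proves Theorem 2(a). ∎

## 4. Response of the invariant measure: proof of Theorem 2(b), (c)

Now take $0<s<s_+$ and $0<r<r_*$, so that $\rho\in W^{r,1}$. Let $\chi$ be chosen as in Section 3 for this $s$ and any auxiliary exponent below $s_-$. By moving the derivative to either factor, we have for smooth $\varphi$ and $u$
$$\Big|\int\varphi\,c\cdot\nabla u\,\Big|\le C\min\big(\|\varphi\|_1\|u\|_{C^1},\ \|\varphi\|_{W^{1,1}}\|u\|_\infty\big). \tag{4.1}$$

**Proof of (b).** Choose $r$ and $s$ with $r+s>1$. For $u\in C^s$ define
$$\Pi(u)=\sum_{i,j\ge0}\int\Delta_i\rho\;c\cdot\nabla\Delta_ju\,dx .$$
By (3.2) and (4.1), the $(i,j)$ term is at most $C2^{-ri-sj+\min(i,j)}\|u\|_{C^s}$ in absolute value. This is summable because $r+s>1$. Consequently:

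- $\Pi$ is a bounded functional on $C^s$.
- $\Pi(u)=\lim_N\pi_0(c\cdot\nabla S_Nu)$. In particular $\Pi(u)=\pi_0(c\cdot\nabla u)$ for $u\in C^1$.
- If $u_k\to u$ uniformly and $(u_k)$ is bounded in $C^s$, then $\Pi(u_k)\to\Pi(u)$, by dominated convergence in the double series.

Let $f$ be smooth and $u=\Gamma_\varepsilon f$. By hypoellipticity, $F=\bar f+\chi u$ is smooth. The smooth functions $u_T=\int_0^TQ^\varepsilon_tF\,dt$ converge to $u$ in $C^s$, by (3.6) and Proposition 3.2. Moreover,
$$L_\varepsilon u_T=\chi u_T+Q_T^\varepsilon F-F\ \longrightarrow\ \pi_\varepsilon(f)-f\quad\text{uniformly}.$$
Since $\pi_0(L_0u_T)=0$, we have $\pi_0(L_\varepsilon u_T)=\varepsilon\Pi(u_T)$. Letting $T\to\infty$ gives
$$\pi_\varepsilon(f)-\pi_0(f)=\varepsilon\,\Pi(\Gamma_\varepsilon f). \tag{4.2}$$
Lipschitz functions are $C^s$-limits of smooth ones, so (4.2) holds for them too.

By Lemma 2.2 and part (a), $\Gamma_\varepsilon f\to\Gamma_0f$ uniformly while staying bounded in $C^s$. Hence $\Pi(\Gamma_\varepsilon f)\to\Pi(\Gamma_0f)$, which is the first claim. Taking for $f$ the components of $b$ gives $v'(0)=\pi_0(c)+\Pi(\Gamma_0b)$. Theorem 1 completes the proof. ∎

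**Proof of (c).** Choose $r$ and $s$ with $r+s=\theta<1$. For $t\le1$ put
$$\mathcal B_t(\varphi,u)=\int\varphi\,(P^\varepsilon_t-P^0_t)u\,dx .$$
Clearly $|\mathcal B_t(\varphi,u)|\le2\|\varphi\|_1\|u\|_\infty$. For smooth arguments, Duhamel's formula gives
$$\mathcal B_t(\varphi,u)=\varepsilon\int_0^t\!\!\int\big((P^0_{t'})^*\varphi\big)\;c\cdot\nabla P^\varepsilon_{t-t'}u\;dx\,dt' .$$
For times at most one, $P_t^\varepsilon$ is uniformly bounded on $C^1$ by the flow estimates. Likewise $(P_t^0)^*$ is uniformly bounded on $W^{1,1}$, by (3.5) with $w=1$. Thus (3.2) and (4.1) give
$$|\mathcal B_t(\rho,u)|\le C\|u\|_{C^s}\sum_{i,j\ge0}2^{-ri-sj}\min\big(1,\varepsilon2^{\min(i,j)}\big)\le C\varepsilon^\theta\|u\|_{C^s}.$$

For $u=\Gamma_\varepsilon f$ we have $u-P_1^\varepsilon u=\int_0^1P_t^\varepsilon f\,dt-\pi_\varepsilon(f)$. Integrating against $\pi_0$ and using its invariance under $P^0_t$ gives
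$$\pi_\varepsilon(f)-\pi_0(f)=\mathcal B_1(\rho,\Gamma_\varepsilon f)+\int_0^1\mathcal B_t(\rho,f)\,dt .$$
By part (a), the right side is $O(\varepsilon^\theta)$. ∎

## 5. Sharpness: proof of Theorem 3

### Step 1. The coefficients

Let $I=[-\frac14,\frac14]$ and $I'=[-\frac18,\frac18]$. For $\vartheta\in[-1,1]$ define
$$\mu(\vartheta)=\sup_{0\ne\varphi\in H^1_0(I)}\frac{2\int_I(\sin2\pi z+\vartheta)\varphi^2\,dz}{\int_I(\varphi')^2\,dz}.$$
By Poincaré's inequality, $\mu$ is continuous. It is positive for $\vartheta>-1$ and nonpositive at $-1$, so $\mu(-1)=0$. We can therefore choose $\vartheta\in(-1,1)$ and $g_0>0$ with
$$\alpha_+\,\mu(\vartheta)=\alpha_-\,\mu(-\vartheta)=1/g_0 .$$
Put $g(z)=g_0(\sin2\pi z+\vartheta)$.

By compactness of the embedding $H^1_0\subset L^2$, the suprema $\mu(\pm\vartheta)$ have nonnegative maximizers. Their Euler–Lagrange equations, after the reflection $z\mapsto-z$ for the second, give functions $\varphi_\pm\ge0$ on $I$ with
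$$\tfrac12\varphi_\pm''\pm\alpha_\pm\,g\,\varphi_\pm=0,\qquad\varphi_\pm|_{\partial I}=0,\qquad\max\varphi_\pm=1 . \tag{5.1}$$
By uniqueness for ODEs, $\varphi_\pm$ is positive inside $I$ and has nonzero derivative at both endpoints.

Choose $\varsigma\in C^\infty(\mathbb T)$ that vanishes on $I$ and is positive elsewhere. Choose an odd $h\in C^\infty(\mathbb T)$ with
$$h(y)=y\ \text{ for }|y|\le\tfrac14,\qquad h>0\ \text{ on }(0,\tfrac12),\qquad h'(\tfrac12)=0 .$$
Our diffusion $Y^\varepsilon_t=(z_t,y_t)$ is
$$dz_t=dB^1_t,\qquad dy_t=\big(g(z_t)h(y_t)+\varepsilon\big)\,dt+\varsigma(z_t)\,dB^2_t . \tag{5.2}$$
It is elliptic on the cylinder $\mathcal C=(\mathbb T\setminus I)\times\mathbb T$, which it reaches from every point. So (A1)–(A3), (H) and (Acc) hold. By uniqueness, $\pi_0$ is symmetric under $y\mapsto-y$. Hence $\pi_0(b)=0$.

### Step 2. The exponents

Here $\sigma_0=gh\,\partial_y$ and $[\partial_z,\sigma_0]=g'h\,\partial_y$. The functions $g$ and $g'$ have no common zero. On $K=I\times\{0,\frac12\}$, all the vector fields and their brackets are parallel to $\partial_z$. Therefore $U=\mathbb T^2\setminus K$.

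For $z_0\in I$, let $\tau_I$ be the exit time of $z_t$ from $I$. It equals the hitting time of $\partial I$ almost surely. Put $A_t=\int_0^tg(z_{t'})\,dt'$. By (5.1),
$$N^\pm_t=e^{\pm\alpha_\pm A_{t\wedge\tau_I}}\,\varphi_\pm(z_{t\wedge\tau_I})$$
are martingales, and they vanish from time $\tau_I$ on.

Take $\varepsilon=0$ and start in $K$. Then $\tau=\tau_I$. On $\{\tau\ge t\}$, the Jacobian is $\operatorname{diag}(1,e^{A_t})$ if $y_0=0$, and is the identity if $y_0=\frac12$.

If $s\ge\alpha_\pm$ and $z$ is a maximum point of $\varphi_\pm$, then for all $t$
$$\mathbb E_{(z,0)}\big[|J_t^{\pm1}|^s;\tau\ge t\big]\ge\mathbb E_zN^\pm_t=1 .$$
So $s_\pm\le\alpha_\pm$.

Conversely,
$$\mathbb E_z\big[e^{\pm\alpha_\pm A_1};\tau_I\ge1\big]\le C\,\mathbb E_z\tau_I=C\big(\tfrac1{16}-z^2\big)\le C'\varphi_\pm(z).$$
By the Markov property, $\mathbb E_z[e^{\pm\alpha_\pm A_{t+1}};\tau_I\ge t+1]\le C'\,\mathbb E_zN^\pm_t\le C'$. For $s<\alpha_\pm$, Hölder's inequality then gives
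$$\sup_z\mathbb E_z\big[1+e^{\pm sA_t};\tau_I\ge t\big]\le C\sup_z\mathbb P_z(\tau_I\ge t)^{1-s/\alpha_\pm}\longrightarrow0 .$$
Hence $s_\pm=\alpha_\pm$.

### Step 3. A formula for the velocity

On $\mathbb T\times\mathbb R$ let $H_\varepsilon(z,y)=y+u_\varepsilon(z,y)$, where $u_\varepsilon=\Gamma_\varepsilon(gh)$. Then $H_\varepsilon(Y^\varepsilon_t)-t\,v_2(\varepsilon)$ is a martingale, and $H_\varepsilon\to H_0$ uniformly. For $x=(z,y)$ define
$$H_{\varepsilon,T}(x)=\frac1T\int_0^T\big(\mathbb E_xy_t-t\,v_2(\varepsilon)\big)\,dt=H_\varepsilon(x)-\frac1T\int_0^TP^\varepsilon_tu_\varepsilon(x)\,dt .$$
The first expression shows that $H_{\varepsilon,T}$ is smooth. It is nondecreasing in $y$, because the flow of (5.2) preserves the order of points with the same $z$. The second expression and (2.1) show that $H_{\varepsilon,T}\to H_\varepsilon$ uniformly as $T\to\infty$. So $H_\varepsilon$ is also nondecreasing in $y$.

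We have $L_\varepsilon H_{\varepsilon,T}=(\mathbb E_xy_T-y)/T\to v_2(\varepsilon)$ uniformly. Also $\pi_0(L_0H_{\varepsilon,T})=\pi_0(gh)=0$, since $H_{\varepsilon,T}-y$ is periodic. Therefore
$$v_2(\varepsilon)=\varepsilon\lim_{T\to\infty}\int_{\mathbb T^2}\rho\;\partial_yH_{\varepsilon,T}\,dz\,dy . \tag{5.3}$$
The integrand is nonnegative, so a lower bound near $y=0$ will suffice.

### Step 4. Strict positivity

By hypoellipticity, $\rho$ and $p=\partial_yH_0$ are smooth in $U$. They are nonnegative and solve
$$\tfrac12\rho_{zz}+\tfrac12\varsigma^2\rho_{yy}-g\,(h\rho)_y=0,\qquad\tfrac12p_{zz}+\tfrac12\varsigma^2p_{yy}+g\,(hp)_y=0 .$$
Bony's strong maximum principle [Bo] says that zeros of a nonnegative solution propagate inside $U$ along the diffusion fields $\pm\partial_z$ and $\pm\varsigma\partial_y$. The sign of the zero-order coefficient does not matter: subtracting a large constant from it leaves a nonnegative supersolution.

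A zero at a point with $y\notin\frac12\mathbb Z$ would thus spread along the circle $\mathbb T\times\{y\}$, and then to all of $\mathcal C$. This is impossible for $\rho$, whose $z$-marginal is uniform. It is impossible for $p$, because $\int_0^1p(z,y)\,dy=1$ when $z\notin I$.

So $\rho>0$ and $p>0$ whenever $y\notin\frac12\mathbb Z$. In particular, $H_0$ is strictly increasing in $y$.

### Step 5. A lower bound for the density

We claim that
$$\rho(z,y)\ge\kappa_1|y|^{\alpha_--1}\qquad(z\in I',\ 0<|y|\le\tfrac14). \tag{5.4}$$
By symmetry, take $y>0$. On $I\times(0,\frac14]$, the function $\tilde\rho=y\rho$ solves $\frac12\tilde\rho_{zz}-g\,y\,\tilde\rho_y=0$. Let $T$ be the first time at which $ye^{-A_t}=\frac14$. Then $\tilde\rho(z_t,ye^{-A_t})$, stopped at $T\wedge\tau_I$, is a nonnegative local martingale. Hence
$$y\rho(z,y)\ge\min_I\tilde\rho(\cdot,\tfrac14)\ \mathbb P_z(T<\tau_I),$$
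and the minimum is positive by Step 4.

The martingale $N^-$ stopped at $T$ is bounded by $(4y)^{-\alpha_-}$. Its terminal value is zero unless $T<\tau_I$. So
$$\varphi_-(z)\le(4y)^{-\alpha_-}\,\mathbb P_z(T<\tau_I),$$
which proves (5.4).

### Step 6. A lower bound for the corrector

We claim that there are $\ell_0\in(0,\frac14)$ and $\kappa_2>0$ such that, for small $\varepsilon\ge0$,
$$H_\varepsilon(z,\ell)-H_\varepsilon(z,-\ell)\ge\kappa_2\,\ell^{\alpha_+}\qquad(z\in I',\ \varepsilon<\ell\le\ell_0). \tag{5.5}$$

For $\lambda\ge1$, let $T_\lambda$ be the first time at which $e^{A_t}=\lambda$, and put $T=T_\lambda\wedge\tau_I$. Let $V_t=\int_0^te^{-A_{t'}}\,dt'$. Since $g$ is bounded and $\alpha_+<1$,
$$V_T^{\alpha_+}\le C\sum_{k\ge0}e^{-\alpha_+A_k}\,\mathbf 1_{\{k<T\}} .$$
The martingale $N^+$ stopped at $T$ is bounded. Conditioning the $k$th term on $\mathcal F_k$ gives
$$\mathbb E_z\big[N^+_TV_T^{\alpha_+}\big]\le C\sum_{k\ge0}\mathbb E_z\big[\varphi_+(z_k);k<T\big]\le C(1+\mathbb E_z\tau_I)\le2C,$$
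uniformly in $\lambda$.

Let $\kappa_0=\frac12\min_{I'}\varphi_+$, and choose $M$ with $2CM^{-\alpha_+}\le\kappa_0$. For $z\in I'$ we have $\mathbb E_zN^+_T=\varphi_+(z)\ge2\kappa_0$, so
$$\mathbb E_z\big[N^+_T;V_T\le M\big]\ge\kappa_0 .$$
Since $N_T^+\le\lambda^{\alpha_+}\mathbf 1_{\{T_\lambda<\tau_I\}}$, the event $\Omega_\lambda=\{T_\lambda<\tau_I,\ V_T\le M\}$ satisfies
$$\mathbb P_z(\Omega_\lambda)\ge\kappa_0\lambda^{-\alpha_+}. \tag{5.6}$$

Set $\ell_0=1/(4(1+M))$ and $\lambda=\ell_0/\ell$. Run (5.2) from the two points $(z,\pm\ell)$ with the same Brownian motions. While $z_t\in I$ and both solutions stay in $[-\frac14,\frac14]$, they are given by
$$y^\pm_t=e^{A_t}(\pm\ell+\varepsilon V_t).$$
On $\Omega_\lambda$, for $t\le T$, these expressions have modulus at most $\lambda\ell(1+M)=\frac14$, because $\varepsilon<\ell$. So on $\Omega_\lambda$ the formula is valid up to time $T$, and $y^+_T-y^-_T=2\ell_0$.

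The function $H_0(z,y+2\ell_0)-H_0(z,y)$ is continuous and periodic, and it is positive by Step 4. By uniform convergence, the same difference for $H_\varepsilon$ is at least some $\kappa_3>0$ for small $\varepsilon$.

Finally, $H_\varepsilon(z_t,y^+_t)-H_\varepsilon(z_t,y^-_t)$ is a nonnegative martingale. Optional stopping and Fatou's lemma give
$$H_\varepsilon(z,\ell)-H_\varepsilon(z,-\ell)\ge\kappa_3\,\mathbb P_z(\Omega_\lambda).$$
With (5.6), this proves (5.5). Taking $\varepsilon=0$ shows that $\Gamma_0b\notin C^s$ for $s>\alpha_+$.

### Step 7. Conclusion

For every $y\ne0$,
$$|y|^{\alpha_--1}\ge(1-\alpha_-)\int_\varepsilon^{\ell_0}\ell^{\alpha_--2}\,\mathbf 1_{\{|y|\le\ell\}}\,d\ell .$$
Restrict the integral in (5.3) to $I'\times[-\ell_0,\ell_0]$, and insert (5.4) and this inequality. Integrate in $y$, let $T\to\infty$, and use (5.5). For some $\kappa_4,\kappa_5>0$ we obtain
$$v_2(\varepsilon)\ge\kappa_4\,\varepsilon\int_\varepsilon^{\ell_0}\ell^{\alpha_--2}\int_{I'}\big(H_\varepsilon(z,\ell)-H_\varepsilon(z,-\ell)\big)\,dz\,d\ell\ge\kappa_5\,\varepsilon\int_\varepsilon^{\ell_0}\ell^{\alpha-2}\,d\ell .$$
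This gives the stated lower bounds for $\alpha=1$ and $\alpha<1$. In both cases $v_2(\varepsilon)/\varepsilon\to\infty$, so Theorem 1 shows that $|X^\varepsilon_t-X^\varepsilon_0|\to\infty$ in probability for $t>0$.

For $\alpha<1$, Theorem 2(c) gives the matching upper bound $v_2(\varepsilon)\le\varepsilon^{\alpha+o(1)}$. For $\alpha>1$, Theorem 2(b) gives (1.2), while (A4) fails because $s_+<1$. ∎

## References

- **[BLP]** A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
- **[Bh]** R. N. Bhattacharya, On the functional central limit theorem and the law of the iterated logarithm for Markov processes, *Z. Wahrsch. Verw. Gebiete* 60 (1982).
- **[Bo]** J.-M. Bony, Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés, *Ann. Inst. Fourier* 19 (1969).
- **[CHT]** Y. Colin de Verdière, L. Hillairet, E. Trélat, Small-time asymptotics of hypoelliptic heat kernels near the diagonal, nilpotentization and related results, *Ann. H. Lebesgue* 4 (2021); arXiv:2004.06461.
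- **[DH]** B. Derrida, H. J. Hilhorst, Singular behaviour of certain infinite products of random 2×2 matrices, *J. Phys. A* 16 (1983).
- **[EK]** S. Ethier, T. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- **[Fu1]** J. Fu, Linear response for contracting on average iterated function systems, arXiv:2604.13111.
- **[Fu2]** J. Fu, Linear response for Bernoulli convolutions, arXiv:2604.20883.
- **[GT]** D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.
- **[HP]** M. Hairer, É. Pardoux, Homogenization of periodic linear degenerate PDEs, *J. Funct. Anal.* 255 (2008), 2462–2487.
- **[Hö]** L. Hörmander, Hypoelliptic second order differential equations, *Acta Math.* 119 (1967).
- **[Ke]** H. Kesten, Random difference equations and renewal theory for products of random matrices, *Acta Math.* 131 (1973).
- **[Ku]** H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.
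- **[PS]** É. Pardoux, A. B. Sow, Homogenization of a periodic semilinear elliptic degenerate PDE, arXiv:1305.1211.
- **[Sa]** N. Sandrić, Periodic homogenization of a class of weakly coupled systems of linear PDEs, arXiv:2312.03680.
- **[SV]** N. Sandrić, I. Valentić, A CLT for degenerate diffusions with periodic coefficients, and application to homogenization of linear PDEs, arXiv:2102.04935.
- **[SRP]** A. B. Sow, R. Rhodes, É. Pardoux, Homogenization of periodic semilinear parabolic degenerate PDEs, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 26 (2009), 979–998.
- **[StV]** D. Stroock, S. R. S. Varadhan, *Multidimensional Diffusion Processes*, Springer, 1979.
- **[XZ]** L. Xie, X. Zhang, Uniform-in-time diffusion approximations for multiscale stochastic systems, arXiv:2604.00692.
- **[Yo]** L. C. Young, An inequality of the Hölder type, connected with Stieltjes integration, *Acta Math.* 67 (1936).
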